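\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{deff}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vv}{\mathbf v}
\newcommand{\proof}{\noindent Proof. }
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large Scattering on Graphs with Periodic Tails:\\ All Energies and Optimal Decay}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Introduction.}

Novikov \cite{N} studied real selfadjoint operators of finite order on graphs with finitely many periodic tails. Using the Symplectic Wronskian, he showed that the asymptotic values of solutions form a Lagrangian plane and that the scattering matrix $S(\lambda)$ is unitary and symmetric. His scattering theorem assumes identical tails with generic monodromy and an unspecified fast convergence of the coefficients. It covers only generic nonsingular energies, so all thresholds are excluded. The closest later work falls into three groups.

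1. Second order operators on the line whose potential has a first moment. The limits of $S$ at the edge of the spectrum were found by Klaus \cite{K} and, for matrix potentials, in \cite{AKM}. The discrete matrix case, with Levinson's formula, is in \cite{B1,B2}. In these works all channels open at the same energy. For finite-gap backgrounds the first moment problem was recorded as open in \cite{EMT}.

2. Finitely supported or exponentially small perturbations. Unitarity at all positive energies on metric graphs is in \cite{KS}, and Levinson's formula for graphs whose tails are paths is in \cite{CG}. Plamenevskii and Poretskii \cite{PP} proved that threshold limits exist for general waveguides with exponentially stabilizing coefficients; see also \cite{Na}, and \cite{PS} for graphs. Levinson's formula with embedded quadratic thresholds is known for a half-cylinder with a boundary potential \cite{APRR,NPR}.

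3. Degenerate thresholds. Yafaev \cite{Y} found fractional bound states for the fourth derivative. Wang et al.\ \cite{W1,W2} computed the threshold limits and Levinson's formula for a single power-law band with a noncritical interaction of finite rank.

We treat the whole class of operators of \cite{N}, with no genericity assumption. The tails may differ and their leading coefficients may be degenerate. Let $m_j(\tau)\ge1$ be the highest order with which a band function of the $j$-th tail takes the value $\tau$. Let $v_j(n)$ be the deviation of the coefficients from their limits at distance $n$ in this tail. Our decay hypothesis is
\begin{equation}\label{M}
\sum_n n^{m_j(\tau)-1}v_j(n)<\infty\qquad\mbox{for every tail }j .
\end{equation}
If $\tau$ is not the value of a flat band, (\ref{M}) implies that near $\tau$ the matrix $S$ exists and is unitary and continuous off the thresholds, embedded eigenvalues included. It also has one-sided limits at $\tau$, for thresholds of any order and with any resonances, and these are given explicitly by a graded Lagrangian plane. This is our main result, Theorem \ref{main}. The grading supplies the threshold terms in a general Levinson formula (Theorem \ref{lev}). In no tail can the weight in (\ref{M}) be replaced by a weaker nondecreasing one (Theorem \ref{sharp}). At a flat band no rate of decay suffices, but the results extend if the tails with flat bands are exactly periodic (Appendix).

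To our knowledge, Theorems \ref{main} and \ref{lev} are new already for embedded quadratic thresholds, where (\ref{M}) is the first moment. Several ideas are borrowed. The Lagrangian viewpoint comes from \cite{N}. Deforming the exact threshold solutions is the idea of \cite{K,AKM}. Bases of waves that are analytic through a threshold are familiar in waveguide theory \cite{PP}.

\section*{1. Operators with periodic tails. Waves near a threshold.}

By the direct image construction \cite[Theorem 3]{N}, functions on the $j$-th tail are sequences $\psi(n)\in\C^{d_j}$, $n\ge0$. So a Hermitian operator $L$ of finite order acts in
$$\C^c\oplus\ell^2(\Z_{\ge0},\C^d),\qquad d=\sum d_j ,$$
where $\C^c$ corresponds to the finite part of the graph. Its matrix is banded, and only finitely many entries join different tails. In the $j$-th tail let $\hat h_j(n-n')$ be the limiting coefficients, and put
$$v_j(n)=\max_{n'}|L(n,n')-\hat h_j(n-n')|,\quad h_j(k)=\sum_s\hat h_j(s)e^{-iks},\quad h=\bigoplus h_j .$$
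The tail is {\bf exactly periodic} if $v_j(n)=0$ for large $n$. By Rellich's theorem each $h_j(k)$ has eigenvalues $\varepsilon_a(k)$ and orthonormal eigenvectors $e_a(k)$ that are analytic on $\mathbb R$. A choice of the $e_a$ is a {\bf frame}.

\begin{deff}
A {\bf flat level} is the value of a constant branch $\varepsilon_a$. A {\bf channel} at $\tau\in\mathbb R$ is a nonconstant branch $\varepsilon_a$ together with a zero $k_a\in[0,2\pi)$ of $\varepsilon_a-\tau$. Its {\bf order} $m_a$ is the order of this zero. We write $m_j(\tau)$ for the largest order in the $j$-th tail, or $1$ if this tail has no channel. If some $m_a\ge2$, then $\tau$ is a {\bf threshold}.
\end{deff}

There are finitely many thresholds and flat levels. At any other energy $\lambda$ each channel carries the wave
$$\varphi_a(n)=|\varepsilon_a'(k_a)|^{-1/2}e^{ik_a(n+1/2)}e_a(k_a),$$
which is outgoing if $\varepsilon_a'>0$ and incoming if $\varepsilon_a'<0$. When $\lambda$ varies we let $k_a$ vary continuously.

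\begin{deff}
The {\bf scattering matrix} exists at $\lambda$ if every bounded solution of $L\psi=\lambda\psi$ is a combination of the $\varphi_a$ plus $o(1)$, and the incoming amplitudes can be prescribed arbitrarily and determine the outgoing ones. The resulting linear map is $S(\lambda)$.
\end{deff}

We shall work on the whole line. Add isolated vertices so that $c=n_0d$, and place the finite part at $-n_0\le n<0$. Let $L_0$ be the convolution on $\ell^2(\Z,\C^d)$ with symbol $h$. The direct sum of $L$ and the compression of $L_0$ to $n<-n_0$ has the form $\hat L=L_0+V$.

Put $\br n=1+|n|$. A function or matrix is {\bf rapid} if it decays faster than every power in all its arguments. A Hermitian matrix $V$ is {\bf admissible} at $\tau$ if $V=\bigoplus V_j+V'$, where $V'$ is rapid and
$$\sum_{n,n'}|V_j(n,n')|\br n^{m_j(\tau)-1}\br{n-n'}^s<\infty\quad\mbox{for all }s.$$
Condition (\ref{M}) makes our $V$ admissible. Until the end of Section 3 we assume only that $h=\bigoplus h_j$ is periodic, Hermitian and real-analytic, that $\tau$ is not flat, and that $V$ is admissible at $\tau$. We take $\tau=0$.

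Let $z\ne0$ be small, $\im z\ge0$. In the $j$-th tail put
$$m=m_j(0),\quad N=|z|^{-1/m},\quad A=N^{(m-1)/2},\quad r(n)=\min(1,\br n/N),$$
$$\gamma(w)=mw+(m-1)/2 .$$
{\bf These quantities depend on the tail. Formulas containing them are read tail by tail, and norms are summed over the tails.} Constants $C$ do not depend on $z$.

In each channel choose an analytic coordinate $\zeta$ near $k_a$, real for real $k$, with $d\zeta/dk>0$ and $\varepsilon_a=\sigma_a\zeta^{m_a}$, $\sigma_a=\pm1$. Put
$$\Phi_a(\zeta;n)=(dk/d\zeta)^{1/2}e^{ik(n+1/2)}e_a(k)=\sum_{s\ge0}p_{a,s}(n)\zeta^s .$$
Let $H=\C^M$, $M=\sum m_a$, with coordinates $\alpha=(a,s)$, $0\le s<m_a$. Let $P_z(n)$ be the $d\times M$ matrix with columns
$$P_{z,\alpha}(n)=\sum_{l\ge0}p_{a,s+lm_a}(n)(\sigma_az)^l,$$
and let $p=P_0$. By the Fourier transform, every polynomially bounded solution of $L_0\psi=0$ is $px$ for a unique $x\in H$. Being an exponential polynomial, it tends to zero at $+\infty$ or at $-\infty$ only if $x=0$. Define
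$$(Jx)_{a,s}=\sigma_ax_{a,m_a-1-s},\qquad W={\rm diag}(w_\alpha),\qquad w_{a,s}=\frac{2s+1-m_a}{2m_a}.$$
The numbers $w_\alpha\in(-\frac12,\frac12)$ are the {\bf weights}. We have $JW=-WJ$ and $\tr W=0$. The exponents $\gamma_\alpha=\gamma(w_\alpha)$ satisfy $s\le\gamma_\alpha\le m-1$. Cauchy's estimate on the circle $|\zeta|=\min({\rm const},4/\br n)$ gives $|p_\alpha(n)|\le C\br n^{\gamma_\alpha}$ and
\begin{equation}\label{P}
|P_{z,\alpha}(n)-p_\alpha(n)|\le C(\br n/N)^m\br n^{\gamma_\alpha}\qquad(|n|\le N).
\end{equation}
Row $\alpha$ of $JP_{\bar z}(n)^*$ obeys the same bounds with $m-1-\gamma_\alpha$ in place of $\gamma_\alpha$.

A {\bf root} is a channel $a$ together with a solution $\zeta$ of $\sigma_a\zeta^{m_a}=z$. Let $\vv(\zeta)\in H$ have coordinates $1,\zeta,\dots,\zeta^{m_a-1}$ in this channel and zero elsewhere. Then $P_z\vv(\zeta)=\Phi_a(\zeta)$. The $\vv(\zeta)$ form a basis of $H$, with coordinate projections
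$$\pi_\zeta=\vv(\zeta)\vv(\zeta)^TJ/(\sigma_am_a\zeta^{m_a-1}).$$
For $\im z>0$ let $\pi_\pm(z)$ be the sum of the $\pi_\zeta$ with $\pm\im\zeta>0$, and extend it to real $z$ by continuity. Then $\pi_\pm(z)=z^W\pi_\pm(1)z^{-W}$.

We use the norm $|x|_z=|\,|z|^{-W}x|$. Note that $|z|^{-w_\alpha}=A^{-1}N^{\gamma_\alpha}$ and
\begin{equation}\label{scale}
\vv(\zeta)=|\zeta|^{(m_a-1)/2}|z|^W\vv(\zeta/|\zeta|),\qquad|\zeta|^{-(m_a-1)/2}\le A .
\end{equation}
So the $\pi_\zeta$ are orthogonal projections for this norm. Since $\Phi_a(\zeta;n)$ is bounded for $n\im\zeta\ge0$,
\begin{equation}\label{A}
\begin{aligned}
|P_z(n)\pi_\zeta x|&\le CA|x|_z&&\mbox{if }n\im\zeta\ge0,\\
|\pi_\zeta JP_{\bar z}(n)^*y|_z&\le CA|y|&&\mbox{if }n\im\zeta\le0 .
\end{aligned}
\end{equation}

Let $G_z$ be the kernel of $(L_0-z)^{-1}$, or its limit from above for real $z$. Let $\theta$ be the Heaviside function, with $\theta(0)=1/2$.

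\begin{lem}\label{green}
We have
$$G_z(n,n')=E_z(n-n')+iP_z(n)\,[\theta(n-n')-\pi_-]\,JP_{\bar z}(n')^*,$$
where $E_z$ is analytic at $z=0$, $|E_z(n)|\le Ce^{-\delta|n|}$ for some $\delta>0$, and $E_0$ is Hermitian. Moreover $|G_z(n,n')|\le CA^2$.
\end{lem}

\proof Choose $\delta$ so that $h$ is analytic and $\det h$ has only real zeros in $|\im k|\le\delta$. In
$$G_z(n,n')=\frac1{2\pi}\int_0^{2\pi}e^{ik(n-n')}(h(k)-z)^{-1}dk$$
move the contour to $\im k=\delta$ if $n>n'$ and to $\im k=-\delta$ if $n<n'$. For $n=n'$ average the two results. The shifted integrals define $E_z$. The poles crossed are roots, with residues
$$\Phi_a(\zeta;n)\Phi_a(\bar\zeta;n')^*/(\sigma_am_a\zeta^{m_a-1})=P_z(n)\pi_\zeta JP_{\bar z}(n')^* .$$
Each of those crossed is $O(|\zeta|^{1-m_a})=O(A^2)$.\qed

Let $\mathcal D=H\oplus\ell^1(\Z,\C^d)$. For $u=(x,f)\in\mathcal D$ and real $t$ define the {\bf running coefficients}
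$$x_z(t)=x+i\sum_n[\theta(t-n)-\theta(-n)]JP_{\bar z}(n)^*f(n).$$
By (\ref{A}), the limit $\pi_\zeta x_z(\pm\infty)$ of $\pi_\zeta x_z(t)$ exists if $\pm\im\zeta\le0$. Lemma \ref{green} gives
\begin{equation}\label{var}
P_zx_z+E_zf=G_zf+P_zb_z(u),\qquad b_z(u)=\pi_+x_z(-\infty)+\pi_-x_z(+\infty).
\end{equation}
Let $\chi$ be the indicator of $[-N,N]$, and put
$$\Psi_zu=G_zf+\chi P_zb_z(u),\qquad\Psi_0u(n)=p(n)x_0(n)+E_0f(n).$$
Then $|\Psi_0u(n)|\le C\br n^{m-1}(|x|+\|f\|_1)$. Also $L_0\Psi_0u=f$: for finitely supported $f$ let $z\to0$ in (\ref{var}), and then use density.

The following lemma is the main estimate. It controls $\Psi_z-\Psi_0$ by a norm that gives little weight to $f$ near the origin:
$$[u]_z=|x_0(-N)|_z+|x_0(N)|_z+\{f\}_z,\qquad\{f\}_z=A\sum_nr(n)^{m-1/2}|f(n)| .$$

\begin{lem}\label{key}
{\rm(a)} $[u]_z\le CA(|x|+\|f\|_1)$.

{\rm(b)} $|x_z(\pm N)-x_0(\pm N)|_z\le C\{f\}_z$. If $\pm\im\zeta\le0$, the same bound holds for $\pi_\zeta x_z(\pm\infty)-\pi_\zeta x_0(\pm N)$. In particular $|b_z(u)|_z\le C[u]_z$.

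{\rm(c)} $|\Psi_zu(n)-\Psi_0u(n)|\le CA^{-1}\br n^{m-1}r(n)^{1/2}[u]_z$.
\end{lem}

\proof For (a) use $|x|_z\le A|x|$, and $|Jp(n)^*y|_z\le CA|y|$ for $|n|\le N$.

By (\ref{P}), for $|t|\le N$,
\begin{equation}\label{diff}
|x_{z,\alpha}(t)-x_{0,\alpha}(t)|\le CN^{-m}\sum_{|n|\le|t|}\br n^{2m-1-\gamma_\alpha}|f(n)| .
\end{equation}
Taking $t=\pm N$ gives the first claim of (b). The rest follows by applying (\ref{A}) to the terms with $|n|\ge N$.

For (c) let $[u]_z=1$. Then $\sum_{|n|\le N}\br n^{m-1/2}|f(n)|\le CAN^{1/2}$. Let $|n|\le N$. Summing the increments of $x_0$ inward from $\pm N$, and using (\ref{diff}), we get
$$|x_{0,\alpha}(n)|\le CAN^{1/2}\br n^{-\gamma_\alpha-1/2},$$
$$|x_{z,\alpha}(n)-x_{0,\alpha}(n)|\le C(\br n/N)^mAN^{1/2}\br n^{-\gamma_\alpha-1/2}.$$
With (\ref{P}) this yields
$$|P_zx_z-px_0|\le CA(\br n/N)^{m-1/2}=CA^{-1}\br n^{m-1}(\br n/N)^{1/2}.$$
Also $|(E_z-E_0)f|\le C|z|\|f\|_1\le CA^{-1}N^{-1/2}$. By (\ref{var}), this proves (c) for $|n|\le N$.

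For $n>N$ we bound the two functions separately. Summing outward from $N$ gives $|x_{0,\alpha}(n)|\le CA^{-1}n^{m-1-\gamma_\alpha}$. Since $e^{-\delta|n-n'|}\le Cr(n')^{m-1/2}$, both $E_0f(n)$ and $E_zf(n)$ are $O(A^{-1})$. Hence $|\Psi_0u(n)|\le CA^{-1}n^{m-1}$. Finally,
$$(G_z-E_z)f(n)=P_z(n)\pi_+(x_z(N)-b_z(u))+\sum_{n'}\theta(n'-N)(G_z-E_z)(n,n')f(n').$$
By (\ref{A}), (b) and Lemma \ref{green}, this is at most $CA\le CA^{-1}n^{m-1}$. The case $n<-N$ is symmetric.\qed

\section*{2. Threshold solutions and symplectic geometry.}

A solution of $\hat L\psi=0$ is {\bf tempered} if it is $O(\br n^{m-1})$. Then $f=-V\psi\in\ell^1$, and $\psi=\Psi_0(x,f)$ for a unique $x$. So the tempered solutions are identified with the kernel of
$$T_0:\mathcal D\to\ell^1,\qquad T_0u=f+V\Psi_0u .$$
The operator $V\Psi_0$ is compact, so $T_0$ is Fredholm of index $M$. In this section we write $x(t)$ for $x_0(t)$.

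For real $w$ let $X_w$ and $Y_w$ be the spaces with norms
$$\sup_n\br n^{-\gamma(w)}|\psi(n)|\qquad\mbox{and}\qquad\sum_n\br n^{\gamma(-w)}|f(n)| .$$
Since $\gamma(w)+\gamma(-w)=m-1$, the map $V:X_w\to Y_w$ is a norm limit of finite matrices. If a tempered solution lies in $X_w$, the increments of $x_\alpha$ are bounded by $\br n^{m(w-w_\alpha)}$ times a summable sequence. Hence, as $t\to+\infty$,
\begin{equation}\label{asy}
x_\alpha(\pm t)=\begin{cases}x_\alpha(\pm\infty)+o(t^{m(w-w_\alpha)}),&w_\alpha\ge w,\\ o(t^{m(w-w_\alpha)}),&w_\alpha<w.\end{cases}
\end{equation}

\begin{deff}
For a weight $w$, let $\mathcal F_w$ be the space of tempered solutions in $X_w$ with $x_\alpha(\pm\infty)=0$ whenever $w_\alpha>w$. The {\bf leading term} of such a solution is $\xi=(\xi^-,\xi^+)$, where
$$\xi^\pm=\lim_{z\to0}|z|^{w-W}x(\pm N)\in\ker(W-w).$$
Let $\hat\Lambda_w$ be the space of these leading terms. Put
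$$\hat\Lambda=\bigoplus\hat\Lambda_w\subset H\oplus H,\qquad\hat\kappa=-\sum w\dim\hat\Lambda_w .$$
\end{deff}

\begin{thm}\label{lag}
The eigenspace of $\hat L$ in $\ell^2$ at $0$ has finite dimension $\hat\nu$ and consists of rapid functions. The tempered solutions form a space of dimension $M+\hat\nu$. The plane $\hat\Lambda$ is Lagrangian for the form $(-J)\oplus J$, that is, isotropic of dimension $M$. For every $z\ne0$ with $\im z\ge0$, the map
$$B_z:\hat\Lambda\to H,\qquad B_z\xi=\pi_+(z)\xi^-+\pi_-(z)\xi^+,$$
is invertible.
\end{thm}

\proof We begin with the dichotomy argument from Levinson's asymptotic theory of differential equations. Let $\psi\in\mathcal F_w$ have zero leading term. Sum the increments of $x_\alpha$ from infinity if $w_\alpha\ge w$, and from $0$ if $w_\alpha<w$. This gives
$$\psi=\sum_{w_\alpha<w}x_\alpha(0)p_\alpha-KV\psi .$$
Here $K-E_0$ is a sum of kernels bounded by $C\br n^{\gamma_\alpha}\br{n'}^{m-1-\gamma_\alpha}$. They are supported in $|n'|\ge|n|$ if $w_\alpha\ge w$, and in $|n'|\le|n|$ otherwise. So $K:Y_\eta\to X_\eta$ is bounded for every $\eta\le w$ which is at least as large as all weights below $w$.

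Write $V$ as a finite matrix plus $\tilde V$, with $\|K\tilde V\|<1$ on both $X_w$ and $X_\eta$. Then $(1+K\tilde V)\psi\in X_\eta$, and so $\psi\in X_\eta$. Thus $\psi$ lies in the next smaller space $\mathcal F_{w'}$, and it is rapid if there is no smaller weight. If $M=0$, the same argument with $K=E_0$ shows that all tempered solutions are rapid. For the largest weight, $\mathcal F_w$ contains all tempered solutions. Therefore $\dim\hat\Lambda$ is the codimension of the rapid solutions in $\ker T_0$.

An $\ell^2$ solution is bounded, so $\sum\br n^{m-1}|f(n)|<\infty$. Hence $x_\alpha(\pm t)=x_\alpha(\pm\infty)+o(t^{-\gamma_\alpha})$ and $\psi=px(\pm\infty)+o(1)$. This forces $x(\pm\infty)=0$. All the successive leading terms vanish, and $\psi$ is rapid. We conclude that
$$\dim\hat\Lambda=\dim\ker T_0-\hat\nu .$$

Let $Q$ be the projection onto the eigenspace. Then $V+Q$ is admissible, and the tempered solutions of $\hat L+Q$ are those of $\hat L$ with $Q\psi=0$. So $\hat L+Q$ has the same plane $\hat\Lambda$ and no eigenvalue at $0$. Since the index is $M$, we get $\dim\hat\Lambda\ge M$.

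Now take $\psi\in\mathcal F_w$ and $\tilde\psi\in\mathcal F_{\tilde w}$. As $JW=-WJ$, their leading terms are orthogonal unless $w+\tilde w=0$. Assume this equality. Since $x(n)$ is the mean of $x(n\pm\frac12)$, the increment of $x^*J\tilde x$ across $n$ is $i(px)^*\tilde f-if^*p\tilde x$. Summing, and using $E_0=E_0^*$, we obtain
\begin{equation}\label{wr}
\lim_{t\to\infty}\big[x^*J\tilde x\big]_{-t}^{t}=i\big(\br{\psi,\tilde f}-\br{f,\tilde\psi}\big).
\end{equation}
The sums converge absolutely, and the right side is zero because $V$ is Hermitian. This is the conservation law for Novikov's Wronskian in our coordinates. Since $|z|^{-W}J|z|^{-W}=J$, the left side equals $\xi^{+*}J\tilde\xi^+-\xi^{-*}J\tilde\xi^-$. So $\hat\Lambda$ is isotropic, and its dimension is exactly $M$.

The plane $\hat\Lambda$ is invariant under $z^W$, and $B_z=z^WB_1z^{-W}$. So it suffices to show that $B_i$ is injective. For two roots of one channel at $z=i$,
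$$\vv(\zeta')^*J\vv(\zeta)=2i/(\zeta-\bar\zeta').$$
For roots in the upper half-plane this is twice the Gram matrix of the functions $e^{i\zeta t}$ on $t>0$. For roots in the lower half-plane it is minus twice their Gram matrix on $t<0$. Thus $\pm J$ is positive definite on the range of $\pi_\pm(i)$. If $B_i\xi=0$, then $\xi^\pm$ lies in this range, and isotropy gives $\xi=0$.\qed

Suppose now that $\hat L$ is a direct sum of a left and a right operator. If a solution vanishes on a half-line, then $x(t)$ converges rapidly at that end, and its limit is zero. So every $\mathcal F_w$ splits, and we obtain the following.

\begin{cor}\label{cor}
The leading terms $\xi^+$ of the solutions on the graph form a graded Lagrangian plane $\Lambda=\bigoplus\Lambda_w$ in $(H,J)$. The projection $\pi_-(z)$ maps $\Lambda$ isomorphically onto the range of $\pi_-(z)$.
\end{cor}

We put $\kappa(\tau)=-\sum w\dim\Lambda_w$, and write $\nu(\tau)$ for the multiplicity of $\tau$ as an eigenvalue of $L$. Off the thresholds $\kappa=0$.

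\begin{rem}\label{inv}
{\rm The number $\kappa$ does not depend on the frame or on the origin of $n$. Changing them multiplies the $\Phi_a$ of identical branches by an invertible analytic matrix. Up to a shift in $t$, this replaces $x(t)$ by $Ox(t)$, where $O$ is block triangular in $s$. The matrix $|z|^{-W}O|z|^W$ has an invertible limit that commutes with $W$.}
\end{rem}

\begin{deff}\label{model}
Fix a sign $\pm$. The vectors $\vv(\omega)/\sqrt{m_a}$ with $\sigma_a\omega^{m_a}=\pm1$ form an orthonormal basis of $H$. Call such a vector growing if $\im\omega<0$. For real $\omega$, call it outgoing or incoming according as $\sigma_a\omega^{m_a-1}$ is positive or negative. By Corollary \ref{cor}, exactly one $\xi\in\Lambda$ has prescribed incoming coordinates and zero growing coordinates. The map from its incoming to its outgoing coordinates is $S_\pm(\Lambda)$.
\end{deff}

\section*{3. Scattering at all energies.}

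We use determinants of operators $1+K$ on $\ell^1$ for which the nuclear norm $\sum_i\sup_j|K_{ij}|$ is finite. The determinant is given by the Fredholm series. It is continuous in this norm and multiplicative, and it is nonzero exactly when $1+K$ is invertible \cite{GGK}.

Put $D(z)=\det(1+VG_z)$. For $\im z>0$ this is the usual perturbation determinant: it is analytic, has no zeros, and tends to $1$ at infinity. By Hadamard's inequality and dominated convergence, it is continuous up to the real axis away from thresholds and flat levels.

\begin{thm}\label{det}
There is $C_0\ne0$ such that $D(z)=z^{\hat\nu+\hat\kappa}(C_0+o(1))$ as $z\to0$ in the closed upper half-plane.
\end{thm}

\proof Passing to $\hat L+Q$ divides $D$ by $(z/(z-1))^{\hat\nu}$, so we may assume $\hat\nu=0$. Then $\dim\ker T_0=M$ and $T_0$ is onto. Choose a basis $u_i\in\mathcal F_{w_i}$ of $\ker T_0$ whose leading terms $\xi_i$ form a basis of $\hat\Lambda$. Choose $\mu:\mathcal D\to H$ which depends on finitely many coordinates and sends the $u_i$ to the standard basis. Put
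$$T_zu=f+V\Psi_zu,\qquad\mathbf T_z=(\mu,T_z):\mathcal D\to\mathcal D .$$
Then $\mathbf T_0$ is invertible. By Lemma \ref{key}(a),(c) and dominated convergence, $\mathbf T_z-\mathbf T_0\to0$ in the nuclear norm. Hence $\det\mathbf T_z\to\det\mathbf T_0\ne0$.

We need a norm that respects the different scales of the tails. Let $f_j$ and $A_j$ refer to the $j$-th tail. Put
$$\|u\|_{(0)}=|x|+\sum_n\br n^{-1/2}|f(n)|,\qquad\|u\|_{(j)}=\|u\|_{(0)}+\|f_j\|_1,$$
$$\|u\|_z^*=\sum_jA_j\|u\|_{(j)} .$$
We have $|\Psi_0u(n)|\le C\br n^{m-1/2}\|u\|_{(0)}$ in all tails, and $|\Psi_0u(n)|\le C\br n^{m-1}\|u\|_{(j)}$ in the $j$-th one. So $\mathbf T_0-1$ is compact on the completion of $\mathcal D$ in $\|\cdot\|_{(j)}$. The range of $\mathbf T_0$ is dense there, so $\mathbf T_0$ is invertible there. Hence $\mathbf T_0^{-1}$ is bounded in $\|\cdot\|^*_z$, uniformly in $z$.

Next we claim that
\begin{equation}\label{small}
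|\phi(n)|\le A^{-1}\br n^{m-1}r(n)^{1/2}\quad\Longrightarrow\quad\|(0,V\phi)\|_z^*=o(1),
\end{equation}
uniformly in $\phi$. Indeed, $|\phi(n)|\le|z|^{1/2}\br n^{m-1/2}$. So the norm $\|\cdot\|_{(0)}$ and the rapid part $V'$ contribute $O(|z|^{1/2}\max A_j)=o(1)$. The rest is at most
$$\sum_j\sum_{n,n'}|V_j(n,n')|\br{n'}^{m-1}r(n')^{1/2},$$
which tends to zero by dominated convergence.

Lemma \ref{key} and (\ref{small}) give
$$\|(\mathbf T_z-\mathbf T_0)u\|_z^*\le o(1)[u]_z,\qquad[u]_z\le C\|u\|^*_z .$$
So $\mathbf T_z^{-1}$ is also uniformly bounded in $\|\cdot\|_z^*$. The vectors
$$u_i(z)=\mathbf T_z^{-1}(\mu u_i,0)=u_i-\mathbf T_z^{-1}(\mathbf T_z-\mathbf T_0)u_i$$
form a basis of $\ker T_z$, and $[u_i(z)-u_i]_z=o([u_i]_z)$.

For a solution in $\mathcal F_w$ we have $\{f\}_z=o(|z|^{-w})$. To see this put $\gamma=\gamma(w)>-1/2$, so that $|z|^{-w}=AN^{\gamma-m+1}$. If $\gamma>m-1$, use $f\in\ell^1$. Otherwise use $f\in Y_w$, the inequality
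$$r^{m-1/2}\le(\br n/N)^{m-1-\gamma}r^{\gamma+1/2},$$
and dominated convergence. Thus $[u_i]_z=O(|z|^{-w_i})$, and the vector $|z|^{w_i}u_i(z)$ satisfies
\begin{equation}\label{lim}
|z|^{-W}x_0(\pm N)\to\xi_i^\pm,\qquad\{f\}_z\to0 .
\end{equation}
By Lemma \ref{key}(b),
\begin{equation}\label{b}
|z|^{w_i-W}b_z(u_i(z))=B_{z/|z|}\xi_i+o(1).
\end{equation}
Equivalently, $z^{w_i-W}b_z(u_i(z))\to B_1\xi_i$.

The operator $(b_z,T_z)$ on $\mathcal D$ is the composition of the triangular maps
$$(x,f)\mapsto(b_z(u),f),\qquad(b,f)\mapsto(b,(1+VG_z)f+V\chi P_zb).$$
So its determinant is $D(z)$. The product $(b_z,T_z)\mathbf T_z^{-1}$ is also triangular, and therefore
$$D(z)=\det\mathbf T_z\cdot\det\big[b_z(u_1(z)),\dots,b_z(u_M(z))\big].$$
Since $\tr W=0$, the last factor is $z^{-\sum w_i}(\det[B_1\xi_i]+o(1))$. Finally, $\det[B_1\xi_i]\ne0$ by Theorem \ref{lag}.\qed

\begin{thm}\label{main}
Let $\tau$ be a real number which is not a flat level, and let (\ref{M}) hold. Then $\tau$ has a neighbourhood in which the following is true.

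{\rm(i)} At every energy that is not a threshold, $S(\lambda)$ exists and is unitary and continuous. It is symmetric if $L$ is real and the outgoing waves are taken conjugate to the incoming ones.

{\rm(ii)} The only possible eigenvalue of $L$ is $\tau$, and its multiplicity is finite.

{\rm(iii)} The limits $S(\tau\pm0)$ exist and are equal to $S_\pm(\Lambda)$.
\end{thm}

\proof Let $\lambda$ be neither a threshold nor a flat level, and apply Section 2 at $\lambda$. Then $m=1$, $W=0$ and $p_a=\varphi_a$. Every bounded solution is $px(\pm\infty)+o(1)$, the plane $\Lambda$ consists of the amplitudes, and $\pi_-$ selects the incoming ones. By Corollary \ref{cor}, $S(\lambda)$ exists. It is unitary because $\Lambda$ is Lagrangian for $J=\pi_+-\pi_-$. For real $L$, conjugating a solution gives $S\bar S=1$, so $S=S^T$.

Return to $\tau=0$. By Theorem \ref{det}, $D(\lambda)\ne0$ for small real $\lambda\ne0$. The same theorem, applied at $\lambda$, shows that $\lambda$ is not an eigenvalue. With Theorem \ref{lag} this proves (ii).

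For (iii) we may assume $\hat\nu=0$, since $\hat L$ and $\hat L+Q$ have the same bounded solutions at small $z\ne0$. Let $z$ be real, of fixed sign $\epsilon$. By (\ref{scale}), the wave $\varphi$ belonging to a real root $\zeta$ is $P_z|z|^W\vv(\omega)/\sqrt{m_a}$, where $\omega=\zeta/|\zeta|$. So fixed incoming amplitudes correspond to a vector $b=|z|^Wb^0$ with $b^0$ fixed. The scattering solution is
$$\psi=P_zb+G_zf,\qquad(1+VG_z)f=-VP_zb .$$
Choose $x$ so that $u=(x,f)$ has $b_z(u)=b$. By (\ref{var}), the amplitudes of $\psi$ at $\pm\infty$ are the coefficients of $\vv(\omega)/\sqrt{m_a}$ in $|z|^{-W}\pi_\zeta x_z(\pm\infty)$, for real $\zeta$.

We have $T_zu=-V(1-\chi)P_zb$ and $|P_zb|\le CA$. So (\ref{small}) gives $\|(0,T_zu)\|_z^*=o(1)$. Hence
$$u=\sum c_i(z)|z|^{w_i}u_i(z)+u',\qquad[u']_z=o(1).$$
Applying $|z|^{-W}b_z$ and using (\ref{b}), we get
$$b^0=\sum c_i(z)\big(B_\epsilon\xi_i+o(1)\big)+o(1).$$
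Therefore $\sum c_i(z)\xi_i\to\xi=B_\epsilon^{-1}b^0$. By (\ref{lim}) and Lemma \ref{key}(b),
\begin{equation}\label{out}
[u]_z=O(1),\qquad|z|^{-W}\pi_\zeta x_z(\pm\infty)\to\pi_\omega\xi^\pm\quad(\zeta\mbox{ real}).
\end{equation}
The vector $\xi^+$ is the one in Definition \ref{model}, and (iii) follows.

If $\tau$ is not a threshold, then $S_\pm(\Lambda)=S(\tau)$. So (iii), applied at each such energy, gives the continuity in (i).\qed

\section*{4. Levinson's formula.}

Let $2\pi\Delta$ be the total increment of $\arg\det S(\lambda)$ as $\lambda$ increases through the open intervals between thresholds. We compute it in a {\bf parallel} frame, one with $\br{e_a,e_a'}=0$. Two such frames differ, on each group of identical branches, by a unitary matrix with constant determinant. So they give the same $\Delta$.

\begin{thm}\label{lev}
Suppose that there are no flat levels and that (\ref{M}) holds for every $\tau$. Then $L$ has finitely many eigenvalues, and
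$$\sum_{\tau\in\mathbb R}\big(\nu(\tau)+\kappa(\tau)\big)+\Delta=c .$$
\end{thm}

\proof Finiteness follows from Theorem \ref{main}(ii). Denote the left side by $\mathcal E(L)$. We use the same notation for operators on the left half-line, where incoming and outgoing waves change roles.

{\it Step 1. The whole line.} Off the thresholds, Lemma \ref{green} gives $G-G^*=ipp^*$. The outgoing amplitudes on the line are $b+J(x(\infty)-x(-\infty))=b+ip^*f$. So, where $D\ne0$,
\begin{equation}\label{BK}
\hat S=1-ip^*(1+VG)^{-1}Vp,\qquad\det\hat S=\frac{\det(1+VG^*)}{\det(1+VG)}=\frac{\bar D}{D}.
\end{equation}
This is the Birman--Krein formula. Follow $\arg D$ along the real axis, passing above the thresholds and eigenvalues on small semicircles. The total change is zero. By Theorem \ref{det}, each semicircle contributes $-\pi(\hat\nu+\hat\kappa)$ in the limit. Hence
\begin{equation}\label{sum}
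\mathcal E(L^-)+\mathcal E(L^+)=0
\end{equation}
whenever $L^-$ acts on $n<0$, $L^+$ acts on $n\ge0$, and $L^-\oplus L^+-L_0$ is admissible at every energy.

{\it Step 2. Frames.} In an outgoing channel $k$ increases with $\lambda$, and in an incoming one it decreases. So a frame which the shift $k\mapsto k+2\pi$ permutes up to signs gives $\Delta+\beta$ in place of $\Delta$, where
$$\beta=\frac1{2\pi}\sum_a\int_0^{2\pi}ie_a^*e_a'\,dk .$$
On the left half-line it gives $\Delta-\beta$. In the same way, moving the origin to $-n_0$ multiplies the waves by $e^{in_0k}$ and lowers $\Delta$ by $n_0d$. It preserves $\kappa$ by Remark \ref{inv}. An isolated vertex adds $1$ to both sides of the formula. So we may assume $c=0$.

There is a frame of the above kind with $\beta=0$. Indeed, the shift by $2\pi$ permutes the groups of identical branches. In a cycle of length $l$, take an orthonormal basis for one group by parallel transport. Its monodromy over $2\pi l$ is a constant unitary matrix $e^{iZ}$. Multiply the basis by $e^{-ikZ/2\pi l}$ to make it periodic, and use its translates for the other groups of the cycle. Now $\det(e_1,\dots,e_d)$ is $2\pi$-periodic up to sign, so $2\beta\in\Z$. Multiply one vector of period $2\pi l$ by $e^{ik\beta/l}$, and change its translates accordingly. The new frame has $\beta=0$.

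{\it Step 3. Reflection.} In this frame $U(k)=\sum e_ae_a^T$ is a smooth periodic unitary matrix, and $\det U$ has winding number $-2\beta=0$. Put $\mathcal R\psi(n)=\overline{\psi(-1-n)}$, and regard $U$ as a convolution. The antiunitary operator $U\mathcal R$ fixes every wave $e^{ik(n+1/2)}e_a(k)$ with real $k$. So it commutes with $L_0$ and fixes every $p_\alpha$.

The loop $U$ is contractible, so $U=e^{iZ_1}\cdots e^{iZ_s}$ with smooth periodic Hermitian $Z_i$. Replace each $Z_i$ by its compression to $n<0$. This gives a unitary operator $\mathcal U$ on the left half-line. By Duhamel's formula it differs there from $U$ by a rapid matrix. Put $\Theta=\mathcal U\mathcal R$. Let $L_1$ be the compression of $L_0$ to $n\ge0$, and let $L_1'=\Theta L_1\Theta^{-1}$. Then (\ref{sum}) applies to $L_1'\oplus L_1$ and to $L_1'\oplus L$.

At any energy the tempered solutions of $L_1$ and $L_1'$ have the form $px$ plus a rapid function. The map $\Theta$ is a bijection between them which replaces $x$ by $\bar x$. So the two operators have the same $\nu$ and $\kappa$. In our frame their scattering matrices are $S_1$ and $\bar S_1^{-1}=S_1^T$. Thus
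$$\mathcal E(L_1')=\mathcal E(L_1)+2\beta=\mathcal E(L_1).$$
By (\ref{sum}) both are zero, and then $\mathcal E(L)=0$.\qed

\begin{ex}
{\rm Suppose that $s$ channels at $\tau$ have order $2$ and the rest have order $1$. Then $\kappa(\tau)=\frac12\dim\Lambda_{-1/4}-\frac s4$. So each resonance counts as half a bound state, as in \cite{CG,B2,APRR,NPR}. A single channel of order $4$ has weights $\pm\frac38,\pm\frac18$. Exchanging a positive weight of $\Lambda$ for its negative adds $\frac34$ or $\frac14$ to $\kappa$, as in \cite{Y}.}
\end{ex}

\section*{5. Optimality of the decay condition.}

\begin{thm}\label{sharp}
Let all tails of $L$ be exactly periodic, and let $\tau$ be a threshold which is not a flat level. Fix a tail with $m=m_j(\tau)\ge2$. Fix a side of $\tau$ on which a channel of order $m$ in this tail has a real root. Let $\rho_n\ge1$ be nondecreasing, and let $\mathcal Q$ be the Banach space of real diagonal potentials on this tail with norm $\sum\rho_n|q(n)|$.

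The scattering matrix of $L+q$ has a limit at $\tau$ from this side for all $q\in\mathcal Q$ if and only if $\liminf\rho_n/n^{m-1}>0$. Otherwise even $\det S$ has no limit for a residual set of $q$.
\end{thm}

\proof Sufficiency is Theorem \ref{main}. Let the lower limit be zero, and take $\tau=0$. The scattering matrix of the left half has a limit, so we may consider $\det\hat S$. Let $\mathcal C_s$ be the set of $q$ such that
$$|\det\hat S(\lambda)-\det\hat S(\lambda')|\le1/2$$
for all $\lambda,\lambda'$ on the given side within $1/s$ of $0$ with $D(\lambda)D(\lambda')\ne0$. For large $s$ this set is closed, by (\ref{BK}) and the continuity of $D(\lambda)$ in $q$. By Baire's theorem it suffices to show that it has no interior. Suppose that it contains a ball. We may take the centre $q_0$ to be finitely supported.

Choose $R\to\infty$ with $\rho_R=o(R^{m-1})$. Then choose $\lambda\to0$ on the given side so that $N=|\lambda|^{-1/m}$ satisfies $N=o(R)$ and $\rho_R=o(N^{m-1})$. By unitarity, $L+q_0$ has a scattering solution $\psi$ with incoming vector of norm $1$ and with amplitude $1$ in a wave of order $m$ of our tail.

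The corresponding $f$ has fixed finite support. So by (\ref{var}) and (\ref{out}), in this tail for $R/2\le n\le R$,
$$\psi(n)=\sum_{\im\zeta\ge0}c_\zeta\Phi_a(\zeta;n)+o(1),\qquad|c_\zeta|\le C|\zeta|^{-(m_a-1)/2}.$$
Here $|c_\zeta|=A/\sqrt m$ for one real root. The terms with $m_a<m$ are $o(A)$. So are the remaining terms with nonreal $\zeta$, since $N=o(R)$. For two different real roots of order $m$, the mean of $\Phi^*\tilde\Phi$ over $[R/2,R]$ tends to zero. Indeed, either their frequencies differ by at least ${\rm const}/N$ modulo $2\pi$, or their eigenvectors are asymptotically orthogonal. Hence $|\psi(y)|^2\ge C^{-1}N^{m-1}$ at some coordinate $y$ with $n\le R$.

Let $\hat G=(1+GV)^{-1}G$ be the Green's function of $\hat L+q_0$ at $\lambda$, and let $g=\hat G(y,y)$. We have
$$\hat G-\hat G^*=i(1+GV)^{-1}pp^*(1+VG^*)^{-1},$$
where $p$ is the matrix of waves at $\lambda$. The columns of $(1+GV)^{-1}p$ are the scattering solutions, so $2\im g\ge|\psi(y)|^2$.

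The potentials $q_\pm=q_0\pm|g|^{-1}\delta_y$ therefore tend to $q_0$ in $\mathcal Q$. Their determinants at $\lambda$ are $D(\lambda)(1\pm g/|g|)$. These are nonzero and their ratio is purely imaginary. By (\ref{BK}), the two values of $\det\hat S(\lambda)$ are at distance $2$. At a fixed $\lambda'$ with $D(\lambda')\ne0$ the two values have a common limit. So $q_+$ and $q_-$ cannot both stay in $\mathcal C_s$, a contradiction.\qed

\section*{Appendix. Flat levels.}

\begin{ex}
{\rm At a flat level no rate of decay is sufficient. Take the adjacency operator of $\Z$. Attach to each $n\ge1$ a pendant vertex whose potential and coupling both equal $a_n$. Here $0<a_{n+1}\le a_n/4$ and $a_1$ is small. The level $0$ is flat.

At $\lambda=a_s$ the equation at the $s$-th pendant vertex gives $\psi(s)=0$. A solution can then be cut off beyond $s$ by adjusting its value at that vertex, so the transmission is zero. At $\lambda=2a_s$, eliminating the pendant vertices leaves the potential $a_n^2/(\lambda-a_n)$, whose $\ell^1$ norm is at most $3a_1$. By (\ref{BK}) the transmission is close to $1$. So $S(+0)$ does not exist, however fast $a_n$ decays.}
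\end{ex}

For a flat level $\tau$, let $d_\tau$ be the number of constant branches with this value. Let $\Pi_\tau$ be the eigenprojection of $L$, and let $\chi_R$ be the projection onto the finite part and the cells $n<R$. Define the regularized multiplicity
$$\nu(\tau)=\lim_{R\to\infty}\big(\tr\chi_R\Pi_\tau-Rd_\tau\big).$$

\begin{thm}
Suppose that every tail with a flat level is exactly periodic, and that (\ref{M}) holds for all $\tau$. Fix a large $t$ and put $L^\sharp=L+\sum(t-\tau)\Pi_\tau$, the sum being over the flat levels. At these levels define $\Lambda$ and $\kappa$ by $L^\sharp$. Then $S(\tau\pm0)=S_\pm(\Lambda)$ for every real $\tau$, and the formula of Theorem \ref{lev} holds.
\end{thm}

\proof Let $\varpi_\tau(k)$ be the analytic periodic projection onto the constant branches with value $\tau$. Let $\Pi^0$ be the corresponding convolution. The range of $\Pi^0V$ is finite-dimensional and consists of rapid functions. Let $F$ be the projection onto it. Then $V(\Pi^0-F)=0$, so $\hat L=\tau$ on the range of $\Pi^0-F$. Theorem \ref{lag} applies at $\tau$ to
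$$\hat L+\Pi^0-F=(L_0+\Pi^0)+(V-F).$$
It shows that the eigenprojection of $\hat L$ at $\tau$ differs from $\Pi^0$ by a rapid matrix. In particular $\nu(\tau)$ exists.

So $L^\sharp$ is an admissible perturbation for the symbol $h+\sum(t-\tau)\varpi_\tau$. This symbol has the same channels as $h$. Its only flat level is $t$, which is isolated in the spectrum. Away from $t$ and the old flat levels, $L$ and $L^\sharp$ have the same bounded solutions. The proof of Theorem \ref{main}, applied to $L^\sharp$, gives the limits.

Now repeat the proof of Theorem \ref{lev} with $L^\sharp$ and $L_1^\sharp$ in place of $L$ and $L_1$. Write $\varpi=\sum\varpi_\tau$. The regularized multiplicity of $t$ is the sum of those of the old flat levels. Each step needs one change.

In Step 1, the identity $D'/D=\tr(G-\hat G)$ shows that the winding number of $D$ around $t$ is the trace of the difference of the perturbed and free eigenprojections. This is the sum of the regularized multiplicities of the two halves. Since $D(\bar z)=\overline{D(z)}$, a semicircle gives half of the winding. So (\ref{sum}) still holds.

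In Step 2, moving the origin lowers $\nu(t)$ by $n_0\sum d_\tau$ and $\Delta$ by $n_0(d-\sum d_\tau)$. Write $\beta=\beta_1+\beta_2$, where $\beta_2$ comes from the constant branches. Only $\beta_1$ affects $\Delta$.

In Step 3 we therefore get $\Delta(L_1')=\Delta(L_1)+2\beta_1$. Let $\chi_R'$ be the projection onto $n\ge-R$, and let $\Pi$ be the eigenprojection of $L_1$ at $t$. The regularized multiplicities of $L_1'$ and $L_1$ differ by
$$\lim_{R\to\infty}\tr\big(\mathcal U^*[\chi_R',\mathcal U]\,\mathcal R\Pi\mathcal R\big).$$
The commutator decays rapidly away from $n=n'=-R$. So in the limit we may replace $\mathcal U$ and $\mathcal R\Pi\mathcal R$ by the convolutions with symbols $U$ and $\bar\varpi$. For convolutions $a,b$,
$$\tr\,a[\chi_R',b]=\sum_ss\tr\hat a(-s)\hat b(s)=\frac i{2\pi}\int_0^{2\pi}\tr(ab')\,dk .$$
Since $\tr(\bar\varpi U^*U')=2\sum e_a^*e_a'$, summed over the constant branches, the difference is $2\beta_2$. Hence $\mathcal E(L_1')=\mathcal E(L_1)+2\beta=\mathcal E(L_1)$, and the proof ends as before.\qed

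\end{document}
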